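# Spectral gap and cutoff for all symmetrized shuffling operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiner, Saliola and Welker attached a card shuffle to every partition $\lambda$ of $n$: deal the deck at random into packets of sizes $\lambda_1,\lambda_2,\dots$, then riffle the packets back together. Its spectrum is known only for two special families of partitions. We find the second largest eigenvalue and the mixing time for every $\lambda$. The second eigenvalue is always the one seen by a single card. Every sequence of these shuffles whose mixing time tends to infinity has a total variation cutoff, at an explicit time. For two equal packets this time is $\frac14n\log n$. Instead of diagonalizing the shuffle, we bound it by operators that are diagonal in a basis of products of Legendre polynomials.

**Keywords:** card shuffling, symmetrized shuffling operators, Markov chains, spectral gap, cutoff, representation theory of the symmetric group.

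## Introduction

Picture a player with a nervous habit. She slides a random half of the cards out of the deck without disturbing their order, and then riffles the two halves back together. The second gesture nearly undoes the first, so the deck changes slowly. How long must she go on before it is fair to deal?

This is one of the symmetrized shuffles of Reiner, Saliola and Welker [RSW], who defined an operator $\nu_\lambda$ for each partition $\lambda$. The partitions fall into three kinds.

1. **The hooks $(n-k,1^k)$**, which remove $k$ cards and reinsert them. Their eigenvalues were found by Dieker and Saliola for $k=1$ [DS] and by Lafrenière for all $k$ [L]. Brauner, Commins, Grinberg and Saliola gave a closed formula and proved Lafrenière's conjecture on the second eigenvalue [BCGS]. For $k=1$, Subag [S] and Bernstein and Nestoridi [BN] proved cutoff at $\frac34n\log n$, with a window of order $n$. The mixing time for other $k$ is posed as a problem in [L].
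2. **The partitions $(2^k,1^{n-2k})$**, whose eigenvalues are given by a character formula [RSW].
3. **All the others**, such as our player's $(n/2,n/2)$. Their eigenvalues are conjectured not to be all integers [RSW], and no formula for the spectrum is known.

We determine the spectral gap and the cutoff time for all three kinds at once. To our knowledge, neither the gap nor the order of the mixing time was known for the third kind. The results are stated in Section 2 and proved in Section 3.

Theorem 2 is an analogue of Aldous's spectral gap conjecture, proved in [CLR]. Its proof combines the three-point case of the moving particle lemma [C] with a contraction argument in the spirit of path coupling [BD]. Representing a deck by points of $[0,1]$ is classical, and Wang recently used it for random-to-random shuffles of linear extensions [Wa]. We also use a spectral form of censoring [PW], and our lower bound extends Wilson's method [Wi].

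## 1. Preliminaries

### 1.1. Symmetrized shuffles

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell)$ be a partition of $n$ with $\ell\ge2$, and put $p_i=\lambda_i/n$. A *colouring* is a word in which each letter $i$ occurs $\lambda_i$ times. Draw two independent uniform colourings $c,c'$. Let $g$ be the permutation of positions sending the $r$th occurrence of $i$ in $c$ to the $r$th occurrence of $i$ in $c'$. The shuffle is
$$P=P_\lambda=\mathbb E\,g\in\mathbb RS_n .$$
The coefficient of $\sigma$ in $P$ is proportional to the number of ways to split $\sigma$ into increasing subsequences of lengths $\lambda_i$. Thus $P$ is $\nu_\lambda$, normalized to be stochastic.

Equivalently, we split the cards uniformly into *packets* $B_1,\dots,B_\ell$ and resample the deck among the orders that induce the same order on each packet. Hence $P$ is an average of orthogonal projections, and is positive semidefinite.

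### 1.2. Distances and levels

Let $d_{TV}(t)$ be the total variation distance to uniform after $t$ steps. Put $\chi^2(t)=\sum\alpha^{2t}$, summed over the $n!-1$ nontrivial eigenvalues $\alpha$ of $P$. Then $4d_{TV}(t)^2\le\chi^2(t)$.

The Specht module $S^\kappa$ has *level* $n-\kappa_1$. By Young's rule, a vector fixed by a subgroup $S_{n-d}$ has components only in levels at most $d$.

Let $M_e$ be the permutation module on $e$-tuples of distinct positions. Suppose $\kappa$ has level $d$, and let $\bar\kappa$ be $\kappa$ without its first row. Then $f^\kappa\le\binom ndf^{\bar\kappa}$, and $S^\kappa$ occurs at most $\binom edf^{\bar\kappa}$ times in $M_e$, with equality for $e=d$. Consequently:

- the level-$d$ part of $M_e$ has dimension at most $\binom edn^d$;
- level $d$ contributes at most $\binom nd\operatorname{tr}\big(P^{2t}\text{ on the level-}d\text{ part of }M_d\big)$ to $\chi^2(t)$.

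### 1.3. Standard facts

**(F1)** Rearrange a list of real numbers uniformly at random. Let $f_r$ be nonnegative functions of disjoint sets of entries, all nondecreasing or all nonincreasing. Then $\mathbb E\prod f_r\le\prod\mathbb Ef_r$ [JP].

**(F2)** The functions $x^\varepsilon$ for $0<\varepsilon<1$, and $x/(A+Bx)$ for $A,B>0$, are operator monotone.

**(F3)** Uniform disjoint subsets of sizes $a,b$ of an $N$-set have maximal correlation $\sqrt{ab/((N-a)(N-b))}$. This is the second normalized singular value of an inclusion matrix of subsets (see [GM]). For two independent pairs of variables, the maximal correlation is the larger of the two individual ones [Wit].

**(F4)** A hypergeometric law of variance $v$, being log-concave, has all its probabilities at most $C(1+v)^{-1/2}$.

## 2. Spectral gap and mixing time

### 2.1. Following one card

For $1\le j<n$, define
$$b_j(m)=\prod_{r=1}^j\frac{(m-r)(n+r)}{(m+r)(n-r)},\qquad \beta_j=\sum_ip_i\,b_j(\lambda_i),\qquad\beta=\beta_1 .$$

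**Proposition 1.** *On $\mathbb R^n$, the orthonormal discrete Chebyshev polynomial $\varphi_j$ of degree $j$ is an eigenvector of $P$ with eigenvalue $\beta_j$.*

*Proof.* Suppose the card at position $x$ falls in a packet of size $m$, has rank $r$ there, and returns at $x'$. The kernel $\mathsf k_m(x,x')$ is symmetric. With falling and rising factorials,
$$\mathbb E[(r-1)^{\underline j}\mid x]=(x-1)^{\underline j}\,\frac{(m-1)^{\underline j}}{(n-1)^{\underline j}},\qquad \mathbb E[x'^{\,\overline j}\mid r]=r^{\overline j}\,\frac{(n+1)^{\overline j}}{(m+1)^{\overline j}} .$$
So $\mathsf k_m$ is triangular on polynomials, with diagonal entries $b_j(m)$. ∎

For hooks this is a formula of [L].

The $r$th factor of $b_j(m)$ is $1-\frac{2r(n-m)}{(m+r)(n-r)}$. Hence $b_j(m)$ is nonincreasing in $j$, and
$$1-4\xi_j(m)\le b_j(m)\le e^{-\xi_j(m)/2},\qquad \xi_j(m)=\frac{j^2(n-m)}{mn},\tag{1}$$
where the first inequality requires $j\le n/2$.

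Put
$$w(m)=\frac{2m}{m+1},\qquad W=W(\lambda)=\sum_{i\ge2}w(\lambda_i),\qquad\gamma=\frac Wn,\qquad\psi=\log\frac1\beta .$$
We have $1-\beta=\frac{n+1}{n(n-1)}\big(\sum_iw(\lambda_i)-w(n)\big)$ and $0\le w(n)-w(\lambda_1)\le W/(n+1)$. Therefore
$$\gamma\le1-\beta\le\frac{n+1}{n-1}\,\gamma .\tag{2}$$

### 2.2. The second eigenvalue

**Theorem 2.** *For every partition $\lambda\ne(n)$, the second largest eigenvalue of $P_\lambda$ is*
$$\beta=\frac{n+1}{n(n-1)}\sum_i\frac{\lambda_i(\lambda_i-1)}{\lambda_i+1}.$$

**Example.** For $\lambda=(2,2,2,2)$ we get $3/7$, which is the ratio $113400/264600$ in the tables of [L]. For hooks we recover the theorem of [BCGS].

### 2.3. Cutoff

Define
$$t_*=\max_{1\le j<n}\ \frac{\log(nj)}{2\log(1/\beta_j)} .$$
Roughly, this is when $(n-1)\sum_j\beta_j^{2t}$, the contribution of $S^{(n-1,1)}$ to $\chi^2(t)$, falls to $1$. Note that $\frac{\log n}{2\psi}\le t_*\le\frac{\log n}\psi$.

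**Theorem 3.** *Let $\lambda=\lambda^{(n)}\ne(n)$ be any sequence of partitions with $t_*\to\infty$. For every fixed $\varepsilon\in(0,1)$,*
$$d_{TV}\big(\lfloor(1-\varepsilon)t_*\rfloor\big)\to1\qquad\text{and}\qquad\chi^2\big((1+\varepsilon)t_*\big)\to0 .$$
*Thus there is cutoff at $t_*$, both in total variation and in $L^2$.*

The hypothesis says that $\beta=n^{-o(1)}$. If instead $\beta\le n^{-c}$, a bounded number of steps suffices (§3.2).

**Examples.**

| Partition | Cutoff time |
|---|---|
| $(n/2,n/2)$ | $\frac14n\log n$ |
| $k\ge2$ equal parts, $k=o(n)$ | $\frac1{4(k-1)}n\log n$ |
| $(n-m,m)$, $m$ fixed | $\frac{\max(3,m+1)}{4m}n\log n$ |
| $(2^{n/2})$ | $\frac12\log_3n$ |
| $(n-k,1^k)$, $k=o(n)$ | $\frac3{4k}n\log n$ |
| half the cards in packets of size $n^a$, $0<a<1$, the rest alone | $\frac{2+a}4\log_2n$ |

The hook line is the time conjectured by Bernstein in [L]. The last line shows that the gap does not determine the cutoff time: every constant between $\frac12$ and $\frac34$ occurs in front of $\psi^{-1}\log n$.

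## 3. Proofs of the main theorems

We prove Theorem 2 first. The proof of Theorem 3 then goes as follows.

- **(A)** We let $P$ act on $L^2([0,1]^n)$ and bound it by a diagonal operator (§3.2–3.4).
- **(B)** When a positive proportion of the packets are large, we combine this with censoring (§3.5).
- **(C)** Otherwise we combine it with a second diagonal bound (§3.6).
- **(D)** A second moment estimate gives the lower bound (§3.7).

### 3.1. The second eigenvalue

*Proof of Theorem 2.* For $v$ in an orthogonal representation of $S_n$, put $\delta_v(x,y)=\|v-(x\,y)v\|$. We claim that $\delta_v$ satisfies the triangle inequality.

Decompose $v$ under the copy of $S_3$ permuting $x,y,z$. Its standard component can be written as a triple of vectors $(v_x,v_y,v_z)$, and
$$\delta_v(x,y)^2=2\|v_x-v_y\|^2+4\|v_{\rm sign}\|^2 .$$
Adding a constant to the square of a distance preserves the triangle inequality, which proves the claim. So with $|v|=\max_x\delta_v(x,x+1)$, we have $\delta_v(y,y')\le|y'-y|\,|v|$.

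Let $s=(x\ \,x{+}1)$. In $(1-s)P=\mathbb E(1-s)g$, the terms with $c'_x\ne c'_{x+1}$ cancel in pairs, since exchanging these two letters replaces $g$ by $sg$.

If $c'_x=c'_{x+1}=i$, then $y=g^{-1}(x)$ and $y'=g^{-1}(x+1)$ are consecutive elements of the uniform set $c^{-1}(i)$. Their mean distance is $(n+1)/(\lambda_i+1)$, and $\|(1-s)gv\|=\delta_v(y,y')$. Hence
$$|Pv|\le\sum_i\frac{\lambda_i(\lambda_i-1)}{n(n-1)}\cdot\frac{n+1}{\lambda_i+1}\,|v|=\beta|v| .$$
An eigenvector not fixed by $S_n$ has $|v|>0$, so its eigenvalue is at most $\beta$. By Proposition 1, $\beta$ is attained. ∎

### 3.2. Cards as points of an interval

Give the cards independent uniform heights $u_a\in[0,1]$, and order the deck by height. For a set $B$ of cards, let $R_B$ be conditional expectation given the order of the heights in $B$ and all heights outside $B$. Let $E_B$ integrate out the heights in $B$, and put $R=R_{[n]}$.

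The operator $\mathbb E\prod_iR_{B_i}$ on $L^2([0,1]^n)$ equals $P$ on the range of $R$ and vanishes on its orthogonal complement. We also call it $P$.

Put $q(u)=u(1-u)$. The orthonormal Legendre polynomials satisfy $-(q\phi_j')'=j(j+1)\phi_j$. We use the basis $\phi_{\mathbf j}=\prod_a\phi_{j_a}(u_a)$, and identify functions of $\mathbf j$ with diagonal operators. If $j_a\ge1$, we call $a$ a *particle* of *frequency* $j_a$. We write $d=d(\mathbf j)$ for the number of particles.

By §1.2, a function of level $e$ involves only basis vectors with $d\ge e$. Also, if $a\in B$ and $|B|=m$, the computation of Proposition 1 with $n=\infty$ shows that the vectors $R_B\phi_j(u_a)$ are orthogonal, with
$$\|R_B\,\phi_j(u_a)\|^2=\prod_{r\le j}\frac{m-r}{m+r}\le e^{-j^2/2m}.\tag{3}$$

Since $b_1(m)\ge\frac13$ for $m\ge2$, at most $3\beta n$ cards lie in packets of size at least $2$. Keeping only the projections of the singletons gives $P\le(3\beta)^d$. Level $d$ has dimension at most $n^{2d}$, which proves the remark after Theorem 3.

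**Lemma 4.** *Choose $d$ cards, and call $k$ of them free. Fix the frequencies of the other $d-k$, and give frequency $0$ to the remaining $n-d$ cards. The sum of $\|R\phi_{\mathbf j}\|^2$ over all frequencies of the free cards is at most $C^d(nd)^{k/2}$.*

*Proof.* First let $d=k$ and $N=n-k$, and call the sum $Z(N,k)$. Consider the cells specifying the order of the free cards and the numbers $r_0,\dots,r_k$ of other cards in the gaps. Each cell has probability $N!/(N+k)!$. Given the free heights, its probability is multinomial in the gap lengths. Parseval's identity and Dirichlet's integral give
$$Z(N,k)=k!\,\frac{N!\,(N+k)!}{(2N+k)!}\sum_r\prod_i\binom{2r_i}{r_i}.$$
The sum is the coefficient of $z^N$ in $(1-4z)^{-(k+1)/2}$, and the fraction is at most $\binom{2N}N^{-1}$. Thus
$$Z(N,k)\le k!\prod_{i<N}\Big(1+\frac k{2i+1}\Big)\le k!\,(3e)^k(1+N/k)^{k/2}.$$

In general, conditioning also on the heights of the $d-k$ fixed cards only increases the norms. These heights cut $[0,1]$ into intervals $I$, and the conditional operator is block diagonal according to the interval containing each card. The sum is therefore at most
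$$\sum_{\sum k_I=k}\ \frac{k!}{\prod k_I!}\ \max_{\sum N_I=n-d}\ \prod_IZ(N_I,k_I).$$
There are $\binom dk$ terms, and by concavity each is at most $k!(3e)^k(n/k)^{k/2}$. Finally, $k!\binom dk\le d^k$ and $(d/k)^{k/2}\le e^d$. ∎

### 3.3. Packets of comparable sizes

Let $\varepsilon>0$ be small. In §3.3 and §3.4 the constants $C,c$ are absolute. Put $\omega(j)=\binom{j+1}2^{1-\varepsilon}$ and $\Lambda=\sum_a\omega(j_a)$.

**Lemma 5.** *Let $\mu\vdash s$ have $k\ge2$ parts, all at least $ps$. On $L^2([0,1]^s)$,*
$$P_\mu\le1-(1-C\varepsilon)\,\frac{W(\mu)}s\,\min\{\Lambda,\ \max(1,\varepsilon^3p^2s)\}.$$

The idea is that moving all cards of a packet along one vector field preserves their order. We use the divergences of such fields as test vectors, as in the Cramér–Rao inequality.

*Proof.* If $\varepsilon^3p^2s\le1$, this follows from Theorem 2 and (2). Assume otherwise.

*Step 1: a one-dimensional operator.* Let $Dh=-(q^{1+\varepsilon}h')'$. Let $D_a$ act on $u_a$, and put $L=\sum_aD_a$. We claim that
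$$L\ge2\cdot32^{-\varepsilon}\Lambda .\tag{4}$$
For a polynomial $h$, Hardy's inequality on each half of $[0,1]$ gives $\int h'^2\le16\int\big((qh')'\big)^2$. On $L^2(q\,du)$, let $\tilde D$ have eigenvectors $\phi_j'$ and eigenvalues $j(j+1)$. The inequality says that $q^{-1}\le16\tilde D$. By (F2), $q^\varepsilon\ge(16\tilde D)^{-\varepsilon}$, and applying this to $h'$ gives (4).

A function orthogonal to $Dh$ for all polynomials $h$ has zero weak derivative. Together with (4), this shows that polynomials form a core for $D$, and hence for $L$.

*Step 2: the test vector.* Let $c_a$ be the packet of card $a$, and let $G(u,v)=\min(u,v)-uv$. For a polynomial $h$ on $[0,1]^s$, put $y_a=q(u_a)^\varepsilon\partial_ah$ and
$$z_{ab}=\frac{s\,1_{c_a=c_b}}{\mu_{c_a}}-\frac{s-k}{s-1},\qquad V_b=\sum_az_{ab}\,G(u_a,u_b)\,y_a,\qquad T=-\sum_b\partial_bV_b .$$
The component $V_b$ vanishes when $u_b\in\{0,1\}$. Also $V_b=V_{b'}$ when $u_b=u_{b'}$ and $c_b=c_{b'}$. So $T$ integrates to zero over each region where the orders of all packets are prescribed, that is, $\prod_iR_{B_i}T=0$. For every $f$, it follows that
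$$\langle f,(1-P_\mu)f\rangle=\mathbb E\,\Big\|\Big(1-\prod_iR_{B_i}\Big)f\Big\|^2\ge2\langle f,\mathbb ET\rangle-\mathbb E\|T\|^2.\tag{5}$$

Write $t_{ab}=-\partial_b\big(G(u_a,u_b)y_a\big)$ for $a\neq b$. Then
$$T=\sum_az_{aa}D_ah+\sum_{a<b}z_{ab}(t_{ab}+t_{ba}).$$
We have $\mathbb Ez_{ab}=0$ for $a\ne b$, so $\mathbb ET=k'Lh$ with $k'=\mathbb Ez_{aa}\ge k-1$. Since $0\le z_{aa}\le1/p$ and $\langle D_ah,D_bh\rangle\ge0$, the first sum has squared norm at most $p^{-2}\|Lh\|^2$.

*Step 3: averaging over the packets.* The covariance matrix of $(z_{ab})_{a<b}$ commutes with $S_s$. It is therefore scalar on three subspaces, of dimensions $1$, $s-1$ and $s(s-3)/2$.

- The first eigenvalue is $0$, because $\sum z_{ab}$ is deterministic.
- The second is at most $C/(p^2s)$, because $\sum_{b\ne a}z_{ab}=k-s/\mu_{c_a}$ is bounded by $1/p$.
- The third is at most $\frac{s-1}{s-3}(k-1+2k/s)$, by taking the trace and using $\mathbb Ez_{ab}^2\le k-1+2k/s$.

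The second sum in $T$ thus has mean squared norm at most $(1+\varepsilon)(k-1)\sum_{a<b}\|t_{ab}+t_{ba}\|^2$.

*Step 4: the norms.* Split $t_{ab}=t^0_{ab}+t^1_{ab}$ according to $y_a=E_by_a+(1-E_b)y_a$.

Since $\int(\partial_vG)^2dv=q(u)$, we have $\|t^0_{ab}\|^2\le\langle h,D_ah\rangle$. Next, $\partial_uG\,\partial_vG=-G$. Expand $G=\sum_re_r(u)e_r(v)$ by Mercer's theorem, and put $Y_{r,a}=E_a(e_r(u_a)y_a)$. Then
$$\sum_{a\ne b}\langle t^0_{ab},t^0_{ba}\rangle=-\sum_r\sum_{a\ne b}\langle Y_{r,a},Y_{r,b}\rangle\le\sum_{r,a}\|Y_{r,a}\|^2\le\langle h,Lh\rangle .$$
Hence $\sum_{a<b}\|t^0_{ab}+t^0_{ba}\|^2\le s\langle h,Lh\rangle$.

For $t^1$, let $\zeta(v)$ have mean zero. Since $G$ is the Green's function of $[0,1]$,
$$\int\big(\partial_v(G\zeta)\big)^2dv=\int G^2\zeta'^2\,dv+q(u)\zeta(u)^2 .$$
Here $G^2\le q(u)^{1-\varepsilon}q(v)^{1+\varepsilon}$. Cauchy–Schwarz applied to $\zeta(u)=\int(v-1_{v>u})\zeta'(v)\,dv$ gives
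$$\zeta(u)^2\le\frac2\varepsilon\,q(u)^{-\varepsilon}\int q^{1+\varepsilon}\zeta'^2 .$$
Taking $\zeta=(1-E_b)\partial_ah$, we obtain $\|t^1_{ab}\|^2\le(1+2/\varepsilon)\langle D_ah,D_bh\rangle$.

*Step 5: conclusion.* Using $\|x+y\|^2\le(1+\varepsilon)\|x\|^2+(1+1/\varepsilon)\|y\|^2$ twice,
$$\mathbb E\|T\|^2\le k'\big(A\langle h,Lh\rangle+B\|Lh\|^2\big),\qquad A=(1+\varepsilon)^3s,\quad B=C\varepsilon^{-2}p^{-2}.$$
Let $h$ tend to $(A+BL)^{-1}f$ in (5). This gives $1-P_\mu\ge(k-1)L/(A+BL)$. The lemma follows from (4), (F2) and $W(\mu)\le2(k-1)$. ∎

### 3.4. Arbitrary packets

**Proposition 6.** *There is $\eta=\eta(\varepsilon)\in[\varepsilon^C,1]$ such that, for every $\lambda$, we have $P\le\mathsf D_1$, where*
$$-\log\mathsf D_1(\mathbf j)=\frac{1-C\varepsilon}n\sum_a\sum_{i\ge2}w(\lambda_i)\,\min\Big\{\omega(j_a),\ \max(1,\eta\lambda_i),\ \frac{\eta n}d\Big\}.$$
*In particular, on level $d$,*
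$$P\le\exp\big(-(1-C\varepsilon)\,\gamma\min(d,\eta n)\big).\tag{6}$$

*Proof.* Let $K=\lceil1/\varepsilon\rceil$. Sort $\lambda_2,\dots,\lambda_\ell$ into the classes $[2^r,2^{r+1})$ and form groups of three types.

- Within each class, form as many *full groups* of $K$ parts as possible.
- Each remaining part $m\le\varepsilon\lambda_1/(3K^2)$ forms a *small group*.
- The other remaining parts form, with $\lambda_1$, the *main group*. Each part of this group is at least a fraction $c\varepsilon^5$ of its total size $s_0$.

We sample the packets as follows. Choose uniform disjoint sets of cards: a set $A_r$ of the right size for each full group, a set $A_r$ of size $Km$ for each small group, and the rest $A_0$. Split each full group into its packets. Choose the packet $B$ of a small group uniformly in $A_r$, and hand $A_r\setminus B$ to the main group. Finally split the main group.

The sets of the small groups have total size at most $\varepsilon\lambda_1$, so $|A_0|\ge(1-\varepsilon)s_0$.

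Apply Lemma 5 to the main group first, and weaken its bound by counting only the particles in $A_0$. Then apply it to each full group. For a small group, split $A_r$ into $K$ sets $B$ of size $m$. Commuting projections satisfy $1-\prod R_B\le\sum(1-R_B)$, so
$$1-\mathbb ER_B\ge\tfrac1K\big(1-P_{(m^K)}\big),\tag{7}$$
and Lemma 5 applies again. Altogether $P\le\mathbb E\prod_rF_r$, where
$$F_r=1-(1-C\varepsilon)\frac{W_r}{|A_r|}\min\{\Lambda(A_r),h_r\},\qquad h_r=\max(1,\eta'|A_r|).$$
Here $\eta'=c\varepsilon^{13}$, $\Lambda(A_r)=\sum_{a\in A_r}\omega(j_a)$, and $W_r$ is the sum of $w(\lambda_i)$ over the parts $i\ge2$ of the group. The loss of one part out of $K$ is absorbed in $C\varepsilon$.

By (F1), $\mathbb E\prod F_r\le\exp\big(-\sum_r(1-\mathbb EF_r)\big)$. Put $x_a=\min\{\omega(j_a),h_r,\varepsilon\eta'n/d\}$. For every set $A$,
$$\min\Big\{\sum_{a\in A}x_a,\ h_r\Big\}\ge\sum_{a\in A}x_a-\frac1{h_r}\sum_{a\ne b\in A}x_ax_b .$$
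Since $\sum_ax_a\le\varepsilon\eta'n$, this gives $\mathbb E\min\{\Lambda(A_r),h_r\}\ge(1-\varepsilon)\frac{|A_r|}n\sum_ax_a$. Each part of the group is at most $2|A_r|$, so $\eta=\varepsilon\eta'$ works. ∎

### 3.5. Upper bound when many packets are large

Fix $\varepsilon_0\in(0,1)$, put $t=(1+\varepsilon_0)t_*$, and take $\varepsilon$ small in terms of $\varepsilon_0$. We must show that $\chi^2(t)\to0$. Passing to a subsequence, we may assume that the empirical law of $\lambda_2,\dots,\lambda_\ell$ converges on $\mathbb N\cup\{\infty\}$.

Suppose first that the limit has mass $2c_0>0$ at $\infty$. Put $k=\lceil c_0(\ell-1)\rceil$. For every fixed $M$, eventually $\lambda_{k+1}\ge M$. Hence $\gamma\to0$ and $\psi\sim\gamma$, while $k/n\ge c_0\gamma/2$.

Cut the positions into $J$ nearly equal intervals, where $J$ is a large constant. Remembering also the set of cards in each interval increases every projection. Therefore
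$$P\le\mathbb E\prod_bP_{\mu^{(b)}},$$
where $\mu^{(b)}$ is the random partition that the packets induce on interval $b$. This holds in the regular representation, and so in every representation.

Let $N_b$ be the central element of the symmetric group of interval $b$ that acts by the level. Apply (6) with an absolute value of $\varepsilon$. If every interval meets at least $1+k/2$ packets, then
$$\prod_bP_{\mu^{(b)}}\le e^{-y},\qquad y=\frac{ckJ}n\sum_bN_b\le ckJ .$$
Otherwise some interval misses more than $k/2$ of the first $k+1$ packets. This has probability $\pi\le J2^{k+1}e^{-Mk/4J}$. Taking $M$ large in terms of $J$ makes $\pi\le\frac12e^{-ckJ/2}$, and then
$$P\le(1-\pi)e^{-y}+\pi\le e^{-y/2}.$$

Choose $J$ so large that $\varepsilon t\,ckJ/(2n)\ge\log n$. The module $M_d$ splits into at most $J^d$ summands, according to the interval containing each entry. Each summand is a tensor product of modules $M_e$ for the intervals. By §1.2, the factor $M_e$ contributes at most $\sum_r\binom ern^rn^{-r}=2^e$ to the trace of $e^{-\varepsilon ty/2}$. Thus the trace of $P^{\varepsilon t}$ on $M_d$ is at most $(2J)^d$.

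Using (6) for the remaining $(2-\varepsilon)t$ powers of $P$,
$$\chi^2(t)\le\sum_{d\ge1}\binom nd(2J)^d\,n^{-(1+\varepsilon_0/2)\min(d,\eta n)}\longrightarrow0 .$$

### 3.6. Upper bound when most packets are bounded

Now suppose that the limit has no mass at $\infty$. Choose $M\ge2$ so that eventually at most $\varepsilon(\ell-1)$ of $\lambda_2,\dots,\lambda_\ell$ exceed $M$. Keep $K=\lceil1/\varepsilon\rceil$. Let $0<\delta<\varepsilon$, to be fixed at the end, and put $\tau=n^{-\delta/10}$. Recall that $\beta=n^{-o(1)}$.

**A second diagonal bound.** Think of the packets as made of $n$ seats, on which the cards sit uniformly at random. From packets $2,\dots,\ell$ form disjoint groups of seats.

- **(a)** A packet of size $1$, or of size greater than $M$, is a group.
- **(b)** Packets of equal size $m\in[2,M]$ are gathered $K$ at a time. Each of the fewer than $KM$ remaining packets forms a group with $(K-1)m$ seats borrowed from packet 1. If $\lambda_1<K^2M^2$, these remaining packets are ignored instead. In that case $\ell$ is of order $n$.

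Label each seat by the size of its packet, except that the seats of packet 1 and of ignored packets get the label $\infty$. For a label $m$ and a frequency $j\ge1$, define
$$\theta(m,j)=\begin{cases}\tau&\text{if }m=1\text{ or }j\ge n^\delta\sqrt m,\\ \beta(m^K)+\tau&\text{otherwise, if }m\le M,\\ 1&\text{otherwise.}\end{cases}$$
Here $\beta(m^K)=\frac{(Km+1)(m-1)}{(Km-1)(m+1)}$ is the second eigenvalue of $P_{(m^K)}$.

Also put $\theta'(m,j)=\tau^{1/(KM)}$ if $m=1$, or if $m\le M$ and $j\ge n^{2\delta}$. Put $\theta'(m,j)=1$ otherwise. Both $\theta$ and $\theta'$ are nondecreasing in $m$.

Replace the projections of packet 1 and of the ignored packets by the identity. Given the set $A$ of cards in a group, let $Q_A$ be the product of its projections, averaged over seatings. We bound $Q_A$ by a positive diagonal operator $F_A$, equal to $1$ when $A$ has no particle.

We use the following observation on the complement of the constants. If $0\le Q\le1$ and $H$ is a projection, then $Q\le(1-H)Q(1-H)+2\|QH\|$. Call a particle *high* if $j\ge n^\delta\sqrt m$, where $m$ is the packet size of its group.

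- For a singleton, $Q_A=E_A$. Take $F_A=\tau$ if it holds a particle.
- For a packet of size $m>M$, let $H$ project on the basis vectors with exactly one particle, that particle being high. By (3), $\|Q_AH\|^2\le me^{-n^{2\delta}/2}$. Take $F_A=n^{-10}$ on these vectors, and $F_A=1+n^{-10}$ on the other nonconstant ones.
- For a packet $B$ in a group of type (b), let $H$ project on the vectors with a high particle in $B$. The range of $R_B$ is spanned by $m!$ indicators of simplices. Mollifying them at scale $n^{-2\delta/3}$ shows that $\|R_BH\|=O(n^{-\delta/3})$. Up to an error $\tau/K$, the operator $Q_A$ is thus bounded by one that preserves the set of high particles.
  - If this set is nonempty, take $F_A$ to be $\tau/K$ plus the probability that it avoids the packets.
  - If it is empty, use Theorem 2 and (7). Take $F_A$ to be $\tau/K$ plus $\beta(m^K)$ for a full group, or plus $1-(1-\beta(m^K))/K$ for a group with borrowed seats.

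Thus $P\le\mathsf D_2:=\mathbb E\prod_AF_A$. Up to a factor $1+n^{-10}$ per particle, $F_A$ has two properties.

1. It is at most the average of $\prod_{a}\theta'(\text{label of }a,j_a)$ over the seatings of its particles.
2. If $A$ has exactly one particle $a$, it is at most the average of $\theta(\text{label of }a,j_a)$.

Let $\bar\theta'(j)$ and $\bar\theta(j)$ be the averages over all $n$ seats. In $\bar\theta$, labels above $s=n^{1-\delta/2}/d$ are first changed to $\infty$.

**Lemma 7.** *Up to a factor $(1+n^{-10})^d$, we have $\mathsf D_2(\mathbf j)\le\prod_a\bar\theta'(j_a)$. If $d\le n^{1-\delta}$, also $\mathsf D_2(\mathbf j)\le\prod_a\bar\theta(j_a)^{1-o(1)}$, up to the same factor.*

*Proof.* The first bound is property 1 and (F1).

For the second, discard the groups of size greater than $s$. Let $\theta_a$ be the value of $\theta$ at the seat of particle $a$, and write $\bar\theta_a=\bar\theta(j_a)$. A group holding one particle contributes $\theta_a$. A group holding a set $X$ of at least two particles contributes at most
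$$1\le\prod_{a\in X}\theta_a+\sum_{a\in X}(1-\theta_a).$$
Expand the product. The terms are indexed by collections of disjoint sets $X$, each required to lie in one group. Let $U$ be their union.

Given the seats of $U$, fact (F1) bounds the expectation of $\prod_{a\notin U}\theta_a$ by
$$\Big(\frac n{n-|U|}\Big)^{d}\prod_{a\notin U}\bar\theta_a\le\Big(\frac2\tau\Big)^{|U|}\prod_a\bar\theta_a .$$
Any given seating of $U$ has probability at most $(2/n)^{|U|}$. Hence, with $z=4/\tau$, each set $X$ has weight at most $z^{|X|}(s/n)^{|X|-1}\sum_{a\in X}(1-\bar\theta_a)$. Summing over collections gives at most
$$\prod_a\bar\theta_a\cdot\exp\Big(z\big(e^{zds/n}-1\big)\sum_a(1-\bar\theta_a)\Big).$$
Since $z^2ds/n\to0$ and $1-\bar\theta_a\le\log(1/\bar\theta_a)$, the lemma follows. ∎

**Combining the two bounds.** Put $\mathsf D=\mathsf D_1^\varepsilon\mathsf D_2^{1-\varepsilon}$. Let $v$ be a unit eigenvector of $P$ with eigenvalue $\alpha>0$. From $\alpha vv^*\le\mathsf D_i$ we get $\alpha\langle v,\mathsf D_i^{-1}v\rangle\le1$. By Jensen's inequality $\log\alpha\le\langle v,(\log\mathsf D_i)v\rangle$, and then $\alpha^{2t}\le\langle v,\mathsf D^{2t}v\rangle$. Summing,
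$$\chi^2(t)\le\sum_{\mathbf j\ne0}\mathsf D(\mathbf j)^{2t}\,\|R\phi_{\mathbf j}\|^2 .\tag{8}$$
For given $d$, our bounds on $\mathsf D^{2t}$ are products over particles. Call each factor the *weight* of its particle. We omit the factors $(1+n^{-10})^{2t}\le2$.

**Lemma 8.** *For large $n$, the following hold.*

1. *Every particle has weight at most $n^{-c_1}$, where $c_1>0$ depends only on $\varepsilon$.*
2. *A particle with $j\ge n^{2\delta}$ has weight at most $n^{-1-\varepsilon_0/2}$.*
3. *If $d\le n^{1-\delta}$, a particle of frequency $j$ has weight at most $(n\tilde\jmath)^{-1}n^{-\varepsilon_0/2}$, where $\tilde\jmath=\min(j,\sqrt{n/d})$.*

*Proof.* Since few seats lie in packets of size at least $2$ (§3.2), both $\bar\theta$ and $\bar\theta'$ are at most $4\beta$. If $\beta<1/16$, this proves part 1. If $\beta\ge1/16$, then $t\gamma\ge c\log n$, and part 1 follows from Proposition 6.

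Let $x$ be $\bar\theta(j)$ for any $j$, or $\bar\theta'(j)$ for $j\ge n^{2\delta}$. By (2), $m(1-\beta(m^K))\ge(1-\varepsilon)w(m)$. The choice of $M$ then gives $1-x\ge(1-C\varepsilon)(1-\beta)$, with $C$ absolute. Together with $x\le4\beta$, this yields $x\le\beta^{1-\varepsilon'}$, where $\varepsilon'\to0$ as $\varepsilon\to0$. Since $\beta^{2t_*}\le1/n$, this proves part 2, and also part 3 when $\tilde\jmath\le n^{4\varepsilon}$.

Now let $\tilde\jmath>n^{4\varepsilon}$. Put $m_0=\tilde\jmath^{\,2}n^{-2\varepsilon}$ and $j'=\lfloor\tilde\jmath n^{-3\varepsilon}\rfloor$. Every seat with label at most $m_0$ has $\theta=\tau$. Let $k$ be the number of $i\ge2$ with $\lambda_i>m_0$.

The particle contributes at least $c(\varepsilon)km_0/n$ to $-\log\mathsf D_1$. So we are done if $km_0/n\ge n^\varepsilon\psi$. We are also done if $\lambda_1\le m_0$, since then $\bar\theta(j)\le\tau+2n^{-2\varepsilon}\le\beta^3$.

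In the remaining case $kj'^2/n\le n^{-3\varepsilon}\psi$. Let $\rho$ be the fraction of seats with label at most $m_0$, so that $1-\bar\theta(j)\ge(1-\tau)\rho$. By (1) and $1-p_1\le\rho+k$,
$$1-\beta_{j'}\le\rho+\frac{4kj'^2}n+\frac{4j'^2}n(1-p_1)\le(1+4n^{-6\varepsilon})\rho+8n^{-3\varepsilon}\psi .$$
Put $y=(nj')^{-1/(2t_*)}$. Then $\beta_{j'}\le y$ and $\beta^2\le y\le\beta^{1/2}$. It follows that $1-\bar\theta(j)\ge(1-n^{-c})(1-y)$ for some $c>0$. Hence $\bar\theta(j)\le y^{1-o(1)}$, which gives part 3. ∎

Now evaluate (8) with Lemma 4.

For $d\le n^{1-\delta}$, let the free particles be those with $j>\sqrt{n/d}$. The terms with $d$ particles sum to at most
$$\binom nd\Big[Cn^{-\varepsilon_0/2}\Big(\frac{\sqrt{nd}}{n\sqrt{n/d}}+\frac{\log n}n\Big)\Big]^d\le\big(Cn^{-\varepsilon_0/2}\log n\big)^d .$$

For $d>n^{1-\delta}$, let the free particles be those with $j\ge n^{2\delta}$. The corresponding sum is at most
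$$\big[Cn^\delta\big(n^{-\varepsilon_0/2}+n^{2\delta-c_1}\big)\big]^d .$$
Choosing $\delta<\min(\varepsilon_0/2,c_1/3)$ gives $\chi^2(t)\to0$. This proves the upper bound in Theorem 3.

### 3.7. Lower bound

**Lemma 9.** *Let $1\le i,i'\le j\le j_1\le\sqrt n$. Then*
$$\Big(\sum_{x\ne y}\operatorname{Cov}\big(\varphi_i(gx),\varphi_{i'}(gy)\big)^2\Big)^{1/2}\le\Gamma:=C\,\frac j{j_1}\,(1-\beta_{j_1}).$$

*Proof.* Put $Y_k(x)=1_{c_x=k}\big(\varphi_i(gx)-\varphi_i(x)\big)$ and $\kappa_k(x)=\mathbb EY_k(x)^2/p_k$. Let $V=\sum_kp_k\kappa_k$ and $\tilde V=\sum_kp_k^2\kappa_k$. Primes denote the same quantities for $\varphi_{i'}$.

By Proposition 1, $\sum_x\kappa_k(x)\le2(1-b_j(\lambda_k))$. By (1), $1-b_j(m)$ is comparable to $\min(1,\xi_j(m))$, and $p_k\xi_j(\lambda_k)\le j^2/n$. Hence
$$\sum_xV(x)\le2(1-\beta_{j_1}),\qquad\sum_x\tilde V(x)\le C(j/j_1)^2(1-\beta_{j_1}).$$
So any quantity bounded by $C\big(\sqrt{\tilde V(x)V'(y)}+\sqrt{V(x)\tilde V'(y)}\big)$ has an acceptable norm. By Cauchy–Schwarz, this covers all covariances involving packets with $p_k>1/4$.

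Let $k\ne k'$ with $p_k,p_{k'}\le1/4$, and condition on $c_x=k$ and $c_y=k'$. This event has probability $p_kp_{k'}n/(n-1)$. The variable $Y_k(x)$ depends only on the positions of the letter $k$ in $c$ and $c'$. By (F3), its correlation with $Y'_{k'}(y)$ is at most $C\sqrt{p_kp_{k'}}$.

Its conditional law is its law given $c_x=k$, with an event of probability at most $p_k$ removed. This shifts its mean by at most $C\sqrt{p_k\kappa_k(x)}$. Therefore
$$\big|\operatorname{Cov}(Y_k(x),Y'_{k'}(y))\big|\le Cp_kp_{k'}\big(\sqrt{p_k}+\sqrt{p_{k'}}\big)\sqrt{\kappa_k(x)\kappa'_{k'}(y)} .$$
The product of means for $k=k'$ obeys the same bound. By Cauchy–Schwarz, the sum of all these terms is acceptable.

There remain the terms $\mathbb EY_k(x)Y'_k(y)$. Their norm is at most $2p_k(1-b_j(\lambda_k))$. Also, independence of $c$ and $c'$ gives
$$\sum_{x\ne y}\mathbb E\big[Y_k(x)^21_{c_y=k}\big]\le4p_k^2\qquad\text{for each }y.$$
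So their norm is also at most $\big(8p_k^3(1-b_j(\lambda_k))\big)^{1/2}\le Cp_kj/\sqrt n$. The smaller of the two bounds is at most $C(j/j_1)\,p_k(1-b_{j_1}(\lambda_k))$. Sum over $k$. ∎

*End of the proof of Theorem 3.* Fix $\varepsilon\in(0,1)$ and put $t=\lfloor(1-\varepsilon)t_*\rfloor$. Let $j_*$ attain the maximum defining $t_*$. Then $\beta_i^{2t_*}\le1/(ni)$ for all $i$, with equality at $j_*$.

By (1), $\beta_j\le e^{-j^2\gamma/2n}$. On the other hand $\log(1/\beta_{j_*})\le2\psi\le n^{o(1)}\gamma$. Hence $j_*\le n^{1/2+o(1)}$.

Put $j=\max(1,\lfloor j_*n^{-\varepsilon/4}\rfloor)$, and let $\Pi$ project on the $\varphi_i$ with $j/2<i\le j$. Our statistic is $S=\operatorname{tr}(\sigma\Pi)$, where $\sigma$ is the permutation matrix of the deck. Under the uniform law it has mean $0$ and variance at most $j/(n-1)$. At time $t$,
$$(\mathbb ES)^2=\Big(\sum_i\beta_i^t\Big)^2\ge\frac{j^2}4(nj_*)^{-(1-\varepsilon)}\gg\frac jn .\tag{9}$$
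By Chebyshev's inequality, it suffices to prove that $\mathbb ES^2\le(1+o(1))(\mathbb ES)^2$.

We have $\mathbb ES^2=\sum_{i,i'}\langle v,P^tv\rangle$, where $v=\varphi_i\otimes\varphi_{i'}$. These vectors lie in
$$S^{(n-1,1)}\otimes S^{(n-1,1)}=S^{(n)}\oplus S^{(n-1,1)}\oplus H,$$
where $H=S^{(n-2,2)}\oplus S^{(n-2,1,1)}$ has level $2$.

*Level 0* contributes at most $j/(n-1)$, which is negligible by (9).

*Level 1.* Restriction to the diagonal is $\sqrt{1-2/n}$ times an isometry on this component, so it contributes at most $2\beta^t\sum_x\Pi(x,x)^2$. With $m=8j^2$, (1) gives $\Pi\le2\mathsf k_m$. In the notation of Proposition 1, and by (F4),
$$\mathsf k_m(x,x)=\frac mn\sum_r\Pr(r\mid x)^2\le\frac{Cm}n\Big(1+m\,q\big(\tfrac{x-1}{n-1}\big)\Big)^{-1/2}.$$
Hence $\sum_x\Pi(x,x)^2\le Cj^2\log n/n$. Since $\beta^t\le n^{-(1-\varepsilon)/2+o(1)}$, the ratio of this contribution to (9) is at most $n^{-\varepsilon+o(1)}$.

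*Level 2.* Let $v_H$ be the projection of $v$ on $H$. Functions supported on the diagonal are orthogonal to $H$, so Lemma 9 gives $\|(P-\beta_i\beta_{i'})v_H\|\le\Gamma$. By telescoping,
$$\langle v_H,P^tv_H\rangle\le(\beta_i\beta_{i'})^t+\Gamma\sum_{s<t}(\beta_i\beta_{i'})^{t-1-s}\|P^sv_H\| .$$
The first terms sum to $(\mathbb ES)^2$.

By the upper bound already proved, $\chi^2(t_1)\le1$ for some $t_1=(1+o(1))t_*$. Thus the trace of $P^{2t_1}$ on $H$ is at most $Cn^{-2}$. Hölder's inequality gives
$$\sum_{i,i'}\|P^sv_H\|^2\le(j^2)^{1-s/t_1}(Cn^{-2})^{s/t_1}\le n^{o(1)}j^2(nj)^{-2s/t_*}.$$
Also $\beta_i\beta_{i'}\le(nj/2)^{-1/t_*}$. By Cauchy–Schwarz and (9), the second terms sum to at most
$$n^{o(1)}\;t\,\Gamma\,(j_*/j)^{1-\varepsilon}\,(\mathbb ES)^2 .\tag{10}$$
There are three cases.

- If $j_*\ge n^{\varepsilon/4}$, take $j_1=\min(j_*,\lfloor\sqrt n\rfloor)$. Then $t\Gamma\le n^{-\varepsilon/4+o(1)}$, so (10) is at most $n^{-\varepsilon^2/4+o(1)}(\mathbb ES)^2$.
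- If $j_*<n^{\varepsilon/4}$ and $\gamma\ge n^{-1/5}$, then $j=1$. Take $j_1=\lfloor\sqrt n\rfloor$. Then $t\Gamma\le n^{-3/10+o(1)}$, and (10) is again negligible.
- If $j_*<n^{\varepsilon/4}$ and $\gamma<n^{-1/5}$, then $j=1$ and we argue directly. Apply (6) at level $2$, with $\log^{-2}n$ in place of $\varepsilon$. Since $t\gamma\le\log n$, the contribution of $H$ is at most $(1+o(1))\beta^{2t}=(1+o(1))(\mathbb ES)^2$.

This completes the proof of Theorem 3. ∎

## Conclusion

For every symmetrized shuffle, the motion of a single card determines both the spectral gap and the cutoff time. Our estimates lose a factor $1+o(1)$ in time, so they do not recover the window that [BN] and [S] obtain for the random-to-random shuffle.

**Problem 1.** Find the cutoff window and the limit profile for general $\lambda$, beginning with $(n/2,n/2)$.

The operators of [RSW] are defined for every finite reflection group, and Lafrenière [L] asks what happens for decks whose cards can be turned over.

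**Problem 2.** Extend Theorems 2 and 3 to the hyperoctahedral group.
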